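\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\KK}{\mathscr K}
\newcommand{\EE}{\mathscr E}
\newcommand{\DD}{\mathscr D}
\newcommand{\calL}{\mathscr L}
\newcommand{\OO}{\mathscr O}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Equations driven by multiplicative fBm]
{Stochastic evolution equations driven by multiplicative fractional Brownian motion in Banach spaces}
\author{Claude}
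\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ generate an analytic semigroup on a Banach space $E$ of type $p\in[1,2]$, and let $W^\beta$ be a Liouville or classical fractional Brownian motion with values in a Banach space $X$. We prove global existence, uniqueness and space-time regularity for
$$dU(t)=\big(AU(t)+F(U(t))\big)\,dt+G(U(t))\,dW^\beta(t),$$
where $F:E\to E_{-\delta}$ and $G:E\to\calL(X,E_{-\delta})$ are arbitrary maps of class $C_b^\infty$, provided that
$$\delta<\beta\quad\text{and}\quad 2\beta-\delta>\tfrac1p.$$
The solution is the limit of renormalised Wong--Zakai approximations. Neither threshold can be improved. For $\delta=0$ the theorem covers every trace class fractional Brownian motion with $\beta>\frac14$ in a Hilbert space, although such a noise need not have a canonical rough path lift in the projective tensor product.

As an application we solve a heat equation in dimension $d\le3$, driven by spatially white noise of state-dependent intensity, for $\max\{\frac d4,\frac{d+2}8\}<\beta<1$.
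\end{abstract}

\maketitle

\section{Introduction}

Fractional Brownian motion (fBm), in the form of Mandelbrot and Van Ness \cite{MVN} or in the Liouville form, is the basic Gaussian model of a noise with memory. Partial differential equations driven by it can be written, in the manner of \cite{DZ}, as evolution equations in an infinite-dimensional space. For additive noise these are well understood. Brze\'zniak, van Neerven and Salopek \cite{BNS} integrated deterministic operator-valued functions against cylindrical Liouville fBm in an arbitrary Banach space $E$. They solved
$$dU(t)=AU(t)\,dt+B\,dW_H^\beta(t)$$
for $\gamma$-radonifying $B$ and every Hurst parameter $0<\beta<1$ when $A$ generates an analytic semigroup, and for $\beta>\frac1p$ when the semigroup is arbitrary and $E$ has type $p$. They also proposed to extend their theory to multiplicative noise along the lines of the Brownian theory in \cite{NVW}. The hypotheses of the Brownian theory concern only the regularity of the coefficients as maps between Banach spaces. As far as we know, no such theory exists for fBm outside the range of Young integration.

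In this paper we give one for analytic semigroups. We consider
\begin{equation}\label{SEE}\tag{SEE}
dU(t)=\big(AU(t)+F(U(t))\big)\,dt+G(U(t))\,dW^\beta(t),\qquad U(0)=x,
\end{equation}
where $W^\beta$ takes values in a Banach space $X$. The maps $F:E\to E_{-\delta}$ and $G:E\to\calL(X,E_{-\delta})$ are bounded and smooth with bounded derivatives, and $E_{-\delta}$ is the extrapolation space of order $\delta\ge0$. Our main result, Theorem \ref{thm:main}, states that if $E$ has type $p$ and
\begin{equation}\label{eq:cond}
0\le\delta<\beta<1,\qquad 2\beta-\delta>\tfrac1p,
\end{equation}
then \eqref{SEE} has a unique global solution. It has moments of all orders and the space-time regularity of the additive case. It is the limit of the solutions of the equations with mollified noise, after finitely many counterterms have been added to the drift. Example \ref{ex:sharp} shows that the second threshold in \eqref{eq:cond} is sharp for every $p$.

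For $p=1$, that is, in arbitrary Banach spaces, \eqref{eq:cond} is Young's condition. For $p=2$ and $\delta=0$ it is the condition $\beta>\frac14$ found by Coutin and Qian \cite{CQ} in finite dimensions. For $\beta\ge\frac1p$ it reduces to $\delta<\beta$, the condition for the additive equation. For $\beta=\frac12$ and $\delta=0$ we obtain Stratonovich equations in every Banach space of non-trivial type. Section \ref{sec:ex} treats two parabolic problems, one with spatially white noise and one with boundary noise.

The proof has two parts. The iterated integrals of $W^\beta$ need not exist in a tensor product on which $G'G$ acts, so we estimate only their values on adapted arguments. The past of the noise contributes a path of finite variation. Pisier's Gaussian inequality reduces the fluctuations of the remaining part to a Wiener integral of the kind studied in \cite{BNS}, and this is where the type of $E$ enters. The means are controlled by the counterterms. In the second part we observe that Davie's argument for rough differential equations \cite{Dav} needs only countably many such values. It can therefore be run pathwise, with a random constant which depends on the solution but whose moment bounds do not.

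\medskip
We end with a comparison with earlier work. The Young regime $2\beta-\delta>1$ goes back to Maslowski and Nualart \cite{MN} and Gubinelli, Lejay and Tindel \cite{GLT}. Beyond it, the closest results are those on rough evolution equations. Gubinelli and Tindel \cite{GT} postulate operator-valued iterated integrals and construct them in particular cases. Garrido-Atienza, Lu and Schmalfuss \cite{GLS} and Hesse and Neam\c tu \cite{HN1,HN2} treat infinite-dimensional fBm in Hilbert spaces for $\beta>\frac13$, under additional smoothing or summability hypotheses. In \cite{GHN} the noise is finite-dimensional and $G$ has to act on a whole scale of spaces. The difficulty with tensor norms was identified for Brownian motion by Ledoux, Lyons and Qian \cite{LLQ}. To our knowledge Theorem \ref{thm:main} is new even when $A=0$ and $E$ and $X$ are Hilbert spaces.

Regularity structures \cite{Hai14,BHZ,BCCH} reach comparable ranges of exponents for equations with local coefficients, and apply to scalar Volterra equations as well \cite{BFGMS}. They cover Nemytskii coefficients with spatially white noise, which our hypotheses exclude; see also \cite{SLO} for a recent pathwise treatment of the one-dimensional heat equation. They do not apply to a general operator $A$ or to general non-local $G$.

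Several ideas are borrowed. Our choice of counterterms is an abstract form of the BPHZ prescription of \cite{BHZ}. Estimating iterated integrals recursively, through a Gaussian Poincar\'e inequality and a separate bound for the mean, is the method of \cite{LOTT}; see also \cite{HS,GK}. The splitting of fBm into past and innovation is used in \cite{Hai05,HL}. The formulation by approximate flows follows \cite{Dav,Bai}.

\section{Kernels and counterterms}\label{sec:setting}

Throughout, $E$ and $X$ are real separable Banach spaces, $E$ has type $p\in[1,2]$, and $A$ generates an analytic $C_0$-semigroup $S$ on $E$. We write $E_\theta$, $\theta\in\R$, for the associated fractional domain and extrapolation spaces. The space $Y:=E_{-\delta}$ is isomorphic to $E$ and so has type $p$. For $\theta\le\theta'$, $0\le\mu\le1$ and $0<t\le2$ we have (see \cite{Paz})
\begin{equation}\label{eq:sg}
\begin{gathered}
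\|S(t)\|_{\calL(E_\theta,E_{\theta'})}+t\|AS(t)\|_{\calL(E_\theta,E_{\theta'})}\le Ct^{\theta-\theta'},\\
\|S(t)-I\|_{\calL(E_{\theta+\mu},E_\theta)}\le Ct^\mu .
\end{gathered}
\end{equation}
After an equivalent renorming, $\|S(t)\|_{\calL(E)}\le e^{Ct}$. We assume \eqref{eq:cond} and
$$F\in C_b^\infty(E;Y),\qquad G\in C_b^\infty(E;\calL(X,Y)),$$
where $C_b^\infty$ means that the map and each of its Fr\'echet derivatives is bounded. We work on $[0,1]$; other bounded intervals reduce to this one by rescaling time. The norm of $L^q(\Omega)$, scalar or vector-valued, is written $\|\cdot\|_q$.

Put
$$\EE:=\{k\ge2\text{ even}:\ k(\beta-\delta)+\delta\le1\},\qquad n:=\lfloor 1/(\beta-\delta)\rfloor .$$
Fix $b\in(\delta,\beta)$ and write $\alpha:=b-\delta$ and $\gamma_k:=k\alpha+\delta$. We take $b$ so close to $\beta$ that $2b-\delta>\frac1p$, that $(n+1)\alpha>1$, and that $\gamma_k>1$ for all even $k\notin\EE$. Note that $\gamma_1=b$ and that $\gamma_k<1$ for $k\in\EE$. Finally, fix $\kappa$ with
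\begin{equation}\label{eq:kappa}
\max\{0,\tfrac1p-b\}<\kappa<\alpha .
\end{equation}

\subsection{The noise}
Let $W$ be a two-sided $X$-valued Brownian motion with respect to a complete filtration $(\F_t)_{t\in\R}$. With $K_\beta(t):=t_+^{\beta-1/2}/\Gamma(\beta+\frac12)$ set
$$W^\beta(t):=\int_{t_0}^\infty\big(K_\beta(t-r)-K_\beta(-r)\big)\,dW(r).$$
For $t_0=0$ this is Liouville fBm, and for $t_0=-\infty$ it is classical fBm. Both choices are allowed. In the language of \cite{BNS}, $W^\beta$ is the image of a cylindrical fBm under an arbitrary $\gamma$-radonifying operator into $X$.

Let $\KK:=\{K_\beta*\varrho:\ \varrho\in C_c^\infty(0,1)\}$, a vector space which we norm by
$$\|K\|:=\sup_{0<t\le1}\big(t^{\frac12-b}|K(t)|+t^{\frac32-b}|K'(t)|\big)+\|K'\|_{L^2(1,\infty)} .$$
For $K=K_\beta*\varrho$ the processes $W^K:=\varrho*W^\beta$ and
$$W^{K,s}(t):=\int_s^tK(t-r)\,dW(r),\qquad t\ge s,$$
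have smooth paths, and $\dot W^K(t)=\int_{t_0}^tK'(t-r)\,dW(r)$.

Fix a probability density $\varrho\in C_c^\infty(0,1)$, and let $K_\e:=K_\beta*\varrho_\e$ with $\varrho_\e(t)=\e^{-1}\varrho(t/\e)$, $0<\e\le1$. Scaling for $t\le2\e$ and the mean value theorem for $t>2\e$ give
\begin{equation}\label{eq:Keps}
|K_\e^{(j)}(t)-K_\beta^{(j)}(t)|\le C_j\min\{1,\e/t\}\,t^{\beta-\frac12-j},
\end{equation}
so that $\|K_\e-K_\beta\|\le C\e^{\beta-b}$.

In the proofs we regard the drift as a component of the noise. Thus we replace $X$ by $X\times\R$, the operator $G(u)$ by $(w,c)\mapsto G(u)w+cF(u)$, the process $W$ by $(W,0)$, and $W^K(t)$ by $(W^K(t),t)$.

A process $V$ is called \emph{admissible at $s$} for $K\in\KK$ if $V=W^{K,s}+Z$ on $[s,1]$, where $Z$ is $\F_s$-measurable, has $C^1$ paths, and satisfies
$$\|\dot Z(r)\|_q\le L_q(r-s)^{b-1},\qquad s<r\le1,\ q<\infty .$$
The Wiener integral $\int f\,dW$ of a scalar function has the law of $\|f\|_{L^2}W(1)$, and $\|K'\|_{L^2(h,\infty)}\le C\|K\|h^{b-1}$ for $h\le1$. Hence $W^K$ is admissible at $0$. For the same reason a process admissible at $s$ is admissible at every later time, with constants $L_q+C_q\|K\|$.

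\subsection{The expansion}
Let $V$ be a $C^1$ path in $X$, let $N_k\in C_b^\infty(E;Y)$ for $k\in\EE$, and put $N_k:=0$ for all other $k$. For $\la\in\R$ and $\pi\in C([s,t];E)$ consider the system
\begin{equation}\label{eq:system}
\begin{gathered}
\Theta_{st}=\int_s^t\Big(\la G(u_r)\dot V_r+\sum_{k}\la^kN_k(u_r)\Big)\,dr,\\
v_{st}=\int_s^tS(t-r)\,d_r\Theta_{sr},\qquad u_r=\pi_r+v_{sr}.
\end{gathered}
\end{equation}
This is a Volterra equation with Lipschitz nonlinearity and kernel of size $(t-r)^{-\delta}$. It has a unique solution, which is smooth in $(\la,\pi,V)$. We write $\Theta_{st}(\pi)$ or $\Theta_{st}(\pi;V)$, and $D$ denotes the derivative in $\pi$. With $\pi^r:=\pi+S(\cdot-r)v_{sr}(\pi)$, uniqueness gives Chen's relations
\begin{equation}\label{eq:chen}
\Theta_{st}(\pi)=\Theta_{sr}(\pi)+\Theta_{rt}(\pi^r),\qquad
v_{st}(\pi)=S(t-r)v_{sr}(\pi)+v_{rt}(\pi^r).
\end{equation}

The linearised equation defines $D\Theta_{st}[\eta]$ and $Dv_{st}[\eta]$ also for directions with a singularity $\|\eta_r\|\le C(r-s)^{-\sigma}$, $\sigma<1$. Duhamel's formula for it gives, for every $C^1$ path $Z$,
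\begin{equation}\label{eq:var}
\frac{d}{d\e}\Big|_{\e=0}\Theta_{st}(\pi;V+\e Z)=\la\int_s^t\Phi_r\dot Z_r\,dr,
\end{equation}
where
$$\Phi_r:=J_rG(u_r),\qquad J_ry:=y+D\Theta_{rt}(\pi^r)[S(\cdot-r)y],\quad y\in Y.$$

We write $[f]_k$ or $f^k$ for the $k$-th Taylor coefficient of $f$ at $\la=0$. Then $\Theta^0=v^0=0$, and $\Theta^k$ and $v^k$ are finite sums of iterated integrals, polynomial in $V$. For $k\ge2$, the coefficient $\Theta^k_{st}$ equals $\int_s^tN_k(\pi_r)\,dr$ plus integrals which contain a factor $v^j$ with $1\le j<k$ and do not involve $N_k$. The following definition is therefore a recursion.

\begin{definition}\label{def:counter}
For $K\in\KK$ the \emph{counterterms} $N^K_k$, $k\in\EE$, are determined by
$$\E\,\Theta^k_{01}(z;W^{K,0})=0\quad\text{for all constant paths }z\in E.$$
We put $N^K:=\sum_{k\in\EE}N_k^K$.
\end{definition}

By induction, $N_k^K$ belongs to $C_b^\infty(E;Y)$, is a homogeneous polynomial of degree $k$ in $K$, and does not depend on $F$. From now on $N_k=N_k^K$ in \eqref{eq:system}. Since $v^j_{sr}$ is of size $(r-s)^{1-\delta}$ for smooth noise, for $k\ge2$ we have
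\begin{equation}\label{eq:smooth}
\Big\|\E\,\Theta_{st}^k(\pi;W^{K,s})-\int_s^tN_k(\pi_r)\,dr\Big\|_Y\le C_K(t-s)^{2-\delta}.
\end{equation}
The same holds for the derivatives in $\pi$. The constant $C_K$ depends on $K$ in an uncontrolled way, and \eqref{eq:smooth} is used only to justify limits.

\section{Stochastic integration}\label{sec:int}

For an interval $I=[s_I,t_I]$ let $\DD_l(I)$ be its partition into $2^l$ equal intervals, and let $I^-$ and $I^+$ be its left and right halves. We write $\DD_l:=\DD_l([0,1])$.

\subsection{Wiener integrals}
The next lemma is the only place where the type of $E$ is used. For $b>\frac1p$ it is close to the theorem in \cite[Section 5]{BNS} on spaces of type $p$.

\begin{lemma}\label{lem:wiener}
Let $K\in\KK$ and $2\le q<\infty$. Let $(\Psi_r)_{s<r\le t}$ be a strongly measurable random family in $\calL(X,Y)$, and let $\wt W$ be a copy of $W^{K,s}$ independent of $\Psi$. Suppose that for all $\xi\in X$ and $0\le r'-r\le r-s$,
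$$\|\Psi_r\xi\|_q\le\|\xi\|,\qquad\|(\Psi_{r'}-\Psi_r)\xi\|_q\le\Big(\frac{r'-r}{r-s}\Big)^\kappa\|\xi\|.$$
Then $\|\int_s^t\Psi\,d\wt W\|_q\le C_q\|K\|(t-s)^b$.
\end{lemma}

\begin{proof}
Let $\|K\|=1$. By summing over $\rho=2^{-i}(t-s)$, $i\ge1$, it suffices to bound the integral over $J=[s+\rho,s+2\rho]$ by $C\rho^b$. Let $\Sigma_l$ be the left-point Riemann sum along $\DD_l(J)$. Then $\|\Sigma_0\|_q\le C\rho^b$. As $\wt W$ is smooth, $\Sigma_l$ converges to the integral in $L^q$. With $r_I$ the midpoint of $I$,
$$\Sigma_{l+1}-\Sigma_l=\sum_{I\in\DD_l(J)}(\Psi_{r_I}-\Psi_{s_I})\Delta_I,\qquad\Delta_I:=\wt W(t_I)-\wt W(r_I).$$

Put $h=2^{-l}\rho$ and write $\Delta_I=\sum_{j=0}^l\Delta_{I,j}$. Here $\Delta_{I,0}$ is the part of the Wiener integral $\Delta_I$ coming from times at distance less than $2h$ from $t_I$. For $j\ge1$, $\Delta_{I,j}$ is the part coming from distances in $[2^jh,2^{j+1}h)$. The bounds on $K$ and $K'$ give $\|\Delta_{I,j}\|_q\le Ch^b2^{j(b-1)}$.

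Fix $j$ and group the intervals $I$ according to their index modulo $2^{j+1}$. There are at most $2^{j+1}$ classes, each with at most $2^{l-j}$ elements. Within a class the $\Delta_{I,j}$ are independent, symmetric, and independent of $\Psi$. For such summands $y_I$, randomisation, type $p$, and the inequalities of Kahane--Khintchine and Minkowski give $\|\sum y_I\|_q\le C(\sum\|y_I\|_q^p)^{1/p}$. Hence
\begin{align*}
\|\Sigma_{l+1}-\Sigma_l\|_q&\le C\sum_{j=0}^l2^j\,2^{(l-j)/p}\,2^{-l\kappa}\,h^b2^{j(b-1)}\\
&\le C\rho^b(l+1)\,2^{-l(\kappa+b-\max\{1/p,\,b\})}.
\end{align*}
This is summable by \eqref{eq:kappa}.
\end{proof}

We also need Pisier's inequality \cite[Theorem 2.2]{Pis}. Let $\xi$ be a centred Gaussian variable in a separable Banach space, $\wt\xi$ an independent copy, and $f$ a continuous polynomial with values in any Banach space. Then
\begin{equation}\label{eq:pisier}
\|f(\xi)-\E f(\xi)\|_q\le2\|f'(\xi)\wt\xi\|_q,\qquad1\le q<\infty .
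\end{equation}
It follows by differentiating $f$ along $\xi\sin\theta+\wt\xi\cos\theta$.

\subsection{Iterated integrals}
For non-negative random variables, $\xi\prec c$ means that $\xi\le c\zeta$ for some random variable $\zeta$ with $\|\zeta\|_q\le C_q$ for all $q<\infty$. The constants $C_q$ may depend on the fixed data, on the $L_q$, on an upper bound for $\|K\|$, and on the orders of the coefficients and derivatives involved. They depend on $F$ only through bounds for $F$ and its derivatives. They do not depend on the time interval or on the random arguments inserted. By the inequalities of H\"older and Minkowski, such estimates can be multiplied, summed and integrated.

For $\eta\in C^1((s,t];E)$ and $\sigma\ge0$ put
$$|\eta|_\sigma:=\sup_{s<r\le t}(r-s)^\sigma\big(\|\eta_r\|+(r-s)\|\dot\eta_r\|\big),\qquad m(\eta):=1+\sup_{s<r\le t}(r-s)\|\dot\eta_r\| .$$
Neither $|\cdot|_0$ nor $m$ increases under restriction to a subinterval. By \eqref{eq:sg},
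\begin{equation}\label{eq:orbits}
\begin{gathered}
|S(\cdot-s)y|_0\le C\|y\|_E,\qquad|S(\cdot-s)y|_\delta\le C\|y\|_Y,\\
|S(\cdot-s)(S(h)-I)y|_{\delta+\kappa}\le Ch^\kappa\|y\|_Y .
\end{gathered}
\end{equation}

Let $f$ be a random smooth map on $C([s,t];E)$. We write $f=O(c)$ if for every $j\ge0$ there is a number $\nu$ such that
$$\|D^jf(\pi)[\eta_1,\dots,\eta_j]\|\prec c\,m(\pi)^\nu|\eta_1|_0\cdots|\eta_j|_0$$
for all $\F_s$-measurable continuous paths $\pi,\eta_1,\dots,\eta_j$ with finite norm $|\cdot|_0$. Note that the supremum over the arguments is not taken inside the moments.

The following rule will be used repeatedly. If $f$ is a map on paths over $[r,t]$, depending on $\la$, then $[f(\pi^r)]_k$ is a linear combination of the terms
\begin{equation}\label{eq:faa}
D^jf^i(\pi)\big[S(\cdot-r)v^{i_1}_{sr},\dots,S(\cdot-r)v_{sr}^{i_j}\big],\qquad i+i_1+\dots+i_j=k .
\end{equation}
The directions are $\F_r$-measurable. So if $f^i=O(c)$ on $[r,t]$ and $v^{i_l}_{sr}=O(c_l)$ in $E$, the Leibniz rule shows that \eqref{eq:faa} is $O(cc_1\cdots c_j)$ on $[s,t]$.

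In the rest of this section $\tau:=t-s$.

\begin{theorem}\label{thm:iterated}
Let $K\in\KK$ and let $V$ be admissible at $s$. Then for every $k\ge1$,
\begin{equation}\label{eq:Pk}
\Theta^k_{st}=O(\tau^{\gamma_k})\quad\text{in }Y .
\end{equation}
\end{theorem}

The proof is by induction on $k$ and uses two lemmas. In both, the hypothesis refers to all intervals and all admissible noises.

\begin{lemma}\label{lem:schauder}
Suppose that \eqref{eq:Pk} holds for the orders $1,\dots,k$. Let $-\delta\le\theta<\alpha$ and $0\le\sigma<b$, and let $\eta$ be $\F_s$-measurable with $|\eta|_\sigma<\infty$. Then:
\begin{enumerate}
\item $v_{st}^k=O(\tau^{k\alpha-\theta})$ in $E_\theta$;
\item $D\Theta^k_{st}[\eta]=O(\tau^{\gamma_k-\sigma}|\eta|_\sigma)$ in $Y$;
\item $Dv^k_{st}[\eta]=O(\tau^{k\alpha-\theta-\sigma}|\eta|_\sigma)$ in $E_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction we may assume (1)--(3) for the orders below $k$. By \eqref{eq:chen}, $\Theta^k_{st}-\Theta^k_{sr}=[\Theta_{rt}(\pi^r)]_k$. In the corresponding terms \eqref{eq:faa} we have $i\ge1$, so only coefficients of $v$ of order below $k$ occur. Since $(t-r)^{\gamma_i}\le(t-r)^b\tau^{(i-1)\alpha}$, we obtain
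$$\Theta^k_{st}-\Theta^k_{sr}=O\big((t-r)^b\tau^{(k-1)\alpha}\big).$$
Integration by parts gives
\begin{equation}\label{eq:parts}
v_{st}=S(\tau)\Theta_{st}-\int_s^tAS(t-r)(\Theta_{st}-\Theta_{sr})\,dr .
\end{equation}
Now (1) follows from \eqref{eq:sg}, because $b-\delta-\theta>0$.

Differentiating \eqref{eq:chen} we find
\begin{equation}\label{eq:dchen}
D\Theta_{st}[\eta]-D\Theta_{sr}[\eta]=D\Theta_{rt}(\pi^r)\big[\eta+S(\cdot-r)Dv_{sr}[\eta]\big].
\end{equation}
Suppose that $r-s\ge\tau/2$. Then the restriction of $\eta$ to $[r,t]$ has norm $|\cdot|_0$ at most $C\tau^{-\sigma}|\eta|_\sigma$, and $Dv^j_{sr}[\eta]=O(\tau^{j\alpha-\sigma}|\eta|_\sigma)$ in $E$ for $j<k$. Therefore
\begin{equation}\label{eq:dincr}
D\Theta^k_{st}[\eta]-D\Theta^k_{sr}[\eta]=O\big((t-r)^b\tau^{(k-1)\alpha-\sigma}|\eta|_\sigma\big).
\end{equation}
Apply this on the intervals $[s,s+2^{-l}\tau]$, with $r$ the midpoint, and sum over $l\ge0$. The series converges since $\gamma_k\ge b>\sigma$, and (2) follows. By (2), the estimate \eqref{eq:dincr} also holds when $r-s<\tau/2$. Then (3) follows from the differentiated form of \eqref{eq:parts}.
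\end{proof}

\begin{lemma}\label{lem:Phi}
Let $k\ge0$ and suppose that \eqref{eq:Pk} holds for the orders $1,\dots,k$. Let $\xi$ be an $\F_s$-measurable variable in $X$. For $s<r\le r'\le t$ with $h:=r'-r\le r-s$ we have, in $Y$,
$$\Phi^k_r\xi=O(\tau^{k\alpha}\|\xi\|),\qquad(\Phi_{r'}^k-\Phi_r^k)\xi=O\Big(\tau^{k\alpha}\Big(\frac h{r-s}\Big)^\kappa\|\xi\|\Big).$$
\end{lemma}

\begin{proof}
Let $i\le k$. Lemma \ref{lem:schauder}(1) gives $[G(u_r)\xi]_i=O(\tau^{i\alpha}\|\xi\|)$. By \eqref{eq:orbits} and Lemma \ref{lem:schauder}(2) with $\sigma=\delta$, we have $[J_r]_iy=O(\tau^{i\alpha}\|y\|_Y)$ for $\F_r$-measurable $y$. This proves the first assertion.

For the second, write
$$\Phi_{r'}-\Phi_r=J_{r'}\big(G(u_{r'})-G(u_r)\big)+(J_{r'}-J_r)G(u_r).$$
We have $\|\pi_{r'}-\pi_r\|\le m(\pi)h/(r-s)$, and likewise for the directions $\eta_j$. By \eqref{eq:chen} and Lemma \ref{lem:schauder}(1) with $\theta=\kappa$ and $\theta=0$,
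$$v^i_{sr'}-v^i_{sr}=(S(h)-I)v^i_{sr}+[v_{rr'}(\pi^r)]_i=O(h^\kappa\tau^{i\alpha-\kappa})\quad\text{in }E .$$
So the first term satisfies the required bound.

For $\F_r$-measurable $y\in Y$, \eqref{eq:dchen} on the interval $[r,t]$ gives
\begin{align*}
(J_r-J_{r'})y={}&D\Theta_{rr'}(\pi^r)[S(\cdot-r)y]\\
&+D\Theta_{r't}(\pi^{r'})\big[S(\cdot-r')(S(h)-I)y\big]\\
&+D\Theta_{r't}(\pi^{r'})[S(\cdot-r')y'],
\end{align*}
where $y':=Dv_{rr'}(\pi^r)[S(\cdot-r)y]$. The coefficients of order zero vanish. We claim that for $i\ge1$ the $i$-th coefficient of each line is $O(h^\kappa\tau^{i\alpha-\kappa}\|y\|_Y)$.

For the first line use Lemma \ref{lem:schauder}(2) with $\sigma=\delta$, and $\kappa<\alpha$. For the second use it with $\sigma=\delta+\kappa<b$, together with \eqref{eq:orbits}. For the third, Lemma \ref{lem:schauder}(3) with $\theta=-\delta$ and $\sigma=\delta$ gives $[y']_j=O(h^\alpha\tau^{(j-1)\alpha}\|y\|_Y)$ in $Y$, and we apply (2) with $\sigma=\delta$ once more. Taking for $y$ the coefficients of $G(u_r)\xi$ completes the proof.
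\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iterated}]
Assume the theorem for the orders below $k$. Then Lemma \ref{lem:Phi} applies to $\Phi^{k-1}$. Write $\gamma:=\gamma_k=(k-1)\alpha+b$.

\smallskip
\emph{Step 1: the past.} Let $V=W^{K,s}+Z$. The noises $W^{K,s}+\e Z$, $0\le\e\le1$, are admissible with the same constants, and $\dot Z_r$ is $\F_s$-measurable. By \eqref{eq:var} and Lemma \ref{lem:Phi},
\begin{equation}\label{eq:past}
\Theta_{st}^k(\cdot\,;V)-\Theta^k_{st}(\cdot\,;W^{K,s})=\int_0^1\!\!\int_s^t\Phi_r^{k-1}\dot Z_r\,dr\,d\e=O(\tau^\gamma).
\end{equation}
So we may take $V=W^{K,s}$. This process is independent of $\F_s$, so we may also take $\pi$ and the directions $\eta_j$ to be deterministic.

\smallskip
\emph{Step 2: the fluctuations.} The variable $D^j\Theta^k_{st}(\pi)[\eta_1,\dots,\eta_j]$ is a continuous polynomial in the Gaussian element $W^{K,s}$ of $C^1([s,t];X)$. By \eqref{eq:var}, its derivative in the direction of an independent copy $\wt W$ is
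$$\int_s^tD^j\Phi_r^{k-1}(\pi)[\eta_1,\dots,\eta_j]\,d\wt W(r).$$
Combining \eqref{eq:pisier} with Lemmas \ref{lem:Phi} and \ref{lem:wiener}, we obtain $\Theta_{st}^k-\E\Theta^k_{st}=O(\tau^\gamma)$.

\smallskip
\emph{Step 3: the mean.} For $I=[s,t]$ put $\mu_I(\pi):=\E\,\Theta^k_{st}(\pi;W^{K,s})$. It remains to show that $\mu_I=O(\tau^\gamma)$. Only even powers of $\la$ carry counterterms, so \eqref{eq:system} is invariant under $(\la,V)\mapsto(-\la,-V)$. Hence $\mu_I=0$ for odd $k$. Let $k$ be even.

For $s<r<t$, \eqref{eq:chen} gives
\begin{align*}
(\mu_{[s,t]}-\mu_{[s,r]}-\mu_{[r,t]})(\pi)={}&\E\big([\Theta_{rt}(\pi^r;W^{K,s})]_k-\Theta_{rt}^k(\pi;W^{K,s})\big)\\
&+\E\big(\Theta^k_{rt}(\pi;W^{K,s})-\Theta^k_{rt}(\pi;W^{K,r})\big).
\end{align*}
The first line consists of terms \eqref{eq:faa} with $j\ge1$, which involve only orders below $k$. The second is bounded by \eqref{eq:past} on $[r,t]$. Thus
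\begin{equation}\label{eq:defect}
\mu_{[s,t]}-\mu_{[s,r]}-\mu_{[r,t]}=O(\tau^\gamma).
\end{equation}
In particular $d_J:=\mu_J-\mu_{J^-}-\mu_{J^+}=O(|J|^\gamma)$ for every interval $J$.

If $k\notin\EE$, then $\gamma>1$, and $\sum_{J\in\DD_l(I)}\mu_J\to0$ by \eqref{eq:smooth}. Hence
$$\mu_I=\sum_{l\ge0}\sum_{J\in\DD_l(I)}d_J=O(\tau^\gamma).$$

Now let $k\in\EE$, so that $\gamma<1$. We first consider constant paths $z$, for which $m(z)=1$. By translation invariance $\mu_I(z)$ depends on $I$ only through its length, and we denote it by $\bar\mu_{|I|}(z)$. Definition \ref{def:counter} says that $\bar\mu_1=0$, and \eqref{eq:defect} gives $\bar\mu_h=\frac12\bar\mu_{2h}+O(h^\gamma)$. As $\gamma<1$, it follows that $\bar\mu_h=O(h^\gamma)$ for $h=2^{-l}$. The binary expansion of $h$ and \eqref{eq:defect} extend this to all $h\in(0,1]$. These bounds are uniform in $z$ and hold for all derivatives in $z$.

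For a general path put
$$\wt\mu_J(\pi):=\mu_J(\pi)-\frac1{|J|}\int_J\bar\mu_{|J|}(\pi_r)\,dr .$$
By what we just proved, it suffices to show that $\wt\mu_I=O(\tau^\gamma)$. By \eqref{eq:smooth} the term $\int_JN_k(\pi_r)\,dr$ cancels in $\wt\mu_J$, and $\sum_{J\in\DD_l(I)}\wt\mu_J\to0$. Therefore
$$\wt\mu_I(\pi)=\sum_{l\ge0}\sum_{J\in\DD_l(I)}\frac1{|J|}\int_J\big(d_J(\pi)-d_J(\pi_r)\big)\,dr,$$
where $\pi_r$ is regarded as a constant path. Let $J$ be the $i$-th interval of $\DD_l(I)$, with $i\ge2$. On $J$ we have $|\pi-\pi_r|_0\le Cm(\pi)/i$, and likewise for the directions $\eta_j$. The bound $d_J=O(|J|^\gamma)$ includes derivatives, so the mean value theorem shows that the corresponding term is $O(|J|^\gamma/i)$. For $i=1$ this is trivially true. Hence $\wt\mu_I=O\big(\sum_l(l+1)(2^{-l}\tau)^\gamma\big)=O(\tau^\gamma)$.
\end{proof}

We now specialise to orbits of the semigroup and to $V=W^K$. For $x\in E$ put
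$$\Xi^k_{st}(x):=v^k_{st}\big(S(\cdot-s)x;W^K\big),\qquad m_h(x):=1+\sup_{0<r\le h}\|rAS(r)x\| .$$
For $h\le1$ the function $m_h$ is convex and Lipschitz on $E$, uniformly in $h$, and $m_h(S(r)x)\le Cm_h(x)$ for $r\le 1$.

\begin{corollary}\label{cor:Xi}
For all $k\ge1$ and $j\ge0$ there is $\nu$ such that, for $\F_s$-measurable $x,y_1,\dots,y_j\in E$,
$$\|D^j\Xi^k_{st}(x)[y_1,\dots,y_j]\|\prec m_\tau(x)^\nu\,\tau^{k\alpha}\,\|y_1\|\cdots\|y_j\| .$$
The derivative with respect to $K$ in a direction $L\in\KK$ satisfies the same bound with an extra factor $\|L\|$.
\end{corollary}

\begin{proof}
The first assertion is Lemma \ref{lem:schauder}(1) with $\theta=0$. For the second let $\|L\|=1$. Along $K+\e L$ the expression is a polynomial in $\e$ of degree at most $k$. Its derivative at $0$ is therefore a fixed linear combination of its values at $k+1$ points of $[0,1]$.
\end{proof}

By \eqref{eq:Keps}, for $\F_s$-measurable $x$ the variables $\Xi^k_{st}(x)$ built from $K_\e$ converge in probability as $\e\downarrow0$. The limit does not depend on $\varrho$, and we take it as the definition of $\Xi^k_{st}(x)$ for $K=K_\beta$.

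\section{Evolution equations driven by multiplicative fBm}\label{sec:ev}

For $K\in\KK\cup\{K_\beta\}$ put
$$\psi_{st}(x):=\sum_{k=1}^n\Xi_{st}^k(x),\qquad\phi_{st}(x):=S(t-s)x+\psi_{st}(x).$$
For $I=[s,t]$ we also write $\psi_I$ and $\phi_I$.

\begin{definition}\label{def:sol}
A \emph{solution with kernel $K$} is an adapted process $U$ with continuous paths in $E$ and $U(0)=x$, such that the remainders $R_I:=U(t_I)-\phi_I(U(s_I))$ satisfy
$$\lim_{l\to\infty}\sum_{I\in\DD_l}\|R_I\|=0\quad\text{in probability}.$$
A \emph{solution of \eqref{SEE}} is a solution with kernel $K_\beta$.
\end{definition}

This is a version of Davie's definition \cite{Dav}. If $G$ is constant and $F=0$, then $\Xi^k=0$ for $k\ge2$, and it gives the mild solution of \cite{BNS}.

Let $U^\e$ be the mild solution of the random differential equation
\begin{equation}\label{eq:approx}
\dot U^\e=AU^\e+F(U^\e)+N^{K_\e}(U^\e)+G(U^\e)\,\frac d{dt}(\varrho_\e*W^\beta),\qquad U^\e(0)=x .
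\end{equation}

\begin{theorem}\label{thm:main}
Let $A$ generate an analytic $C_0$-semigroup on a Banach space $E$ of type $p\in[1,2]$, and let $W^\beta$ be an $X$-valued Liouville or classical fBm. Assume that $0\le\delta<\beta<1$ and $2\beta-\delta>\frac1p$. Let $F\in C_b^\infty(E;E_{-\delta})$, $G\in C_b^\infty(E;\calL(X,E_{-\delta}))$ and $x\in E$.
\begin{enumerate}
\item The problem \eqref{SEE} has a unique solution $U$. As a random variable in $C([0,1];E)$ it depends continuously on $x$ in probability.
\item For all $1\le q<\infty$ and all $\mu,\theta\ge0$ with $\mu+\theta<\beta-\delta$,
$$U-S(\cdot)x\in L^q(\Omega;C^\mu([0,1];E_\theta)),$$
and $U^\e-U\to0$ in this space as $\e\downarrow0$.
\item The convergence persists if $F$ is replaced in \eqref{eq:approx} by maps $F_\e$ which are bounded in $C_b^\infty(E;E_{-\delta})$ and converge pointwise to $F$.
\end{enumerate}
\end{theorem}

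We first collect the local estimates. Let $I=[s,t]$ have midpoint $r$. For $\F_s$-measurable $x$ and $\F_r$-measurable $y$ put
$$\rho:=y-\phi_{sr}(x),\qquad e:=\phi_{rt}(y)-S(t-r)\rho-\phi_{st}(x).$$
A tilde indicates the same quantities for a second triple $(\wt K,\wt x,\wt y)$. Let $M$ be the largest value of $m_{|I|}$ at $x,y,\wt x,\wt y$, and let $d:=\|x-\wt x\|+\|K-\wt K\|$.

\begin{lemma}\label{lem:local}
There is $\nu$ such that for all $K,\wt K\in\KK\cup\{K_\beta\}$,
\begin{align*}
\|\psi_I(x)\|&\prec M^\nu|I|^\alpha,\\
\|e\|&\prec M^\nu\big(|I|^\alpha\|\rho\|+|I|^{(n+1)\alpha}\big),\\
\|\psi_I(x)-\wt\psi_I(\wt x)\|&\prec M^\nu|I|^\alpha d,\\
\|e-\wt e\|&\prec M^\nu\Big(|I|^\alpha(1+\|\wt\rho\|)\|\rho-\wt\rho\|+\big(|I|^\alpha\|\wt\rho\|+|I|^{(n+1)\alpha}\big)d\Big).
\end{align*}
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to consider $K,\wt K\in\KK$. The first and third estimates follow from Corollary \ref{cor:Xi}, the third by integrating along the segment from $(K,x)$ to $(\wt K,\wt x)$.

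Write $e=e_1+e_2$ with
$$e_1:=\int_0^1D\psi_{rt}\big(\phi_{sr}(x)+\theta\rho\big)\rho\,d\theta,\qquad e_2:=\phi_{rt}(\phi_{sr}(x))-\phi_{st}(x).$$
The points $\phi_{sr}(x)+\theta\rho$ are $\F_r$-measurable. By convexity and the first estimate, $m_{|I|}$ is $\prec M^\nu$ at these points. Here and below $\nu$ may increase from line to line. Corollary \ref{cor:Xi} gives $\|e_1\|\prec M^\nu|I|^\alpha\|\rho\|$. The corresponding points for the two triples are at distance $\prec M^\nu d+\|\rho-\wt\rho\|$. Hence
$$\|e_1-\wt e_1\|\prec M^\nu|I|^\alpha\big(\|\rho-\wt\rho\|+\|\wt\rho\|(d+\|\rho-\wt\rho\|)\big).$$

Next put $\phi^\la_{st}(x):=S(t-s)x+\sum_{k=1}^n\la^k\Xi^k_{st}(x)$ and $f(\la):=\phi_{rt}^\la(\phi_{sr}^\la(x))$. The maps $x\mapsto S(t-s)x+v_{st}(S(\cdot-s)x)$ form a flow for every $\la$. So the Taylor polynomial of $f$ of degree $n$ at $0$ is $\phi^\la_{st}(x)$, and
$$e_2=\frac1{n!}\int_0^1(1-\la)^nf^{(n+1)}(\la)\,d\la .$$
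The derivative $f^{(n+1)}(\la)$ is a linear combination, with coefficients polynomial in $\la$, of the terms
$$D^j\Xi^k_{rt}\big(\phi^\la_{sr}(x)\big)\big[\Xi^{k_1}_{sr}(x),\dots,\Xi^{k_j}_{sr}(x)\big],\qquad k\ge1,\quad k+k_1+\dots+k_j\ge n+1 .$$
By Corollary \ref{cor:Xi} each of these is $\prec M^\nu|I|^{(n+1)\alpha}$. Its derivative along the segment from $(K,x)$ to $(\wt K,\wt x)$ is $\prec M^\nu|I|^{(n+1)\alpha}d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $a<\alpha$ with $\gamma:=(n+1)a>1$. Initial values and kernels are taken in bounded sets. We use the following elementary fact. Let $I_0$ be a dyadic interval with $\Lambda|I_0|^a\le1$. Suppose that numbers $r_I\ge0$, indexed by the dyadic $I\subseteq I_0$, satisfy
\begin{equation}\label{eq:rec}
r_I\le(1+\Lambda|I|^a)(r_{I^-}+r_{I^+})+c|I|^\gamma,\qquad\liminf_{l\to\infty}\sum_{I\in\DD_l(I_0)}r_I=0 .
\end{equation}
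Then $r_I\le Cc|I|^\gamma$. This follows by iteration, since $\prod_l(1+2^{-la})$ and $\sum_l2^{l(1-\gamma)}$ are finite.

\smallskip
\emph{Step 1: $U^\e$ is a solution with kernel $K_\e$.} Fix a path of the noise and an interval of length $\tau$. In \eqref{eq:system} substitute $\la=\tau^{\delta-\beta}\la'$. For $k\in\EE\cup\{1\}$ we have $k(\beta-\delta)\le1-\delta$. So for $\la'\in[0,1]$ the forcing and each of its derivatives in $(\la',u)$ is bounded by $C\tau^{\delta-1}$, with $C$ depending on the path. After rescaling the interval to unit length, the singular Gronwall lemma bounds the $\la'$-derivatives of $v$ uniformly in $\tau$ and $\pi$. Taylor's formula at $\la'=\tau^{\beta-\delta}$ gives $\|R_I\|\le C|I|^{(n+1)(\beta-\delta)}$. The exponent is greater than $1$.

\smallskip
\emph{Step 2: a priori bounds.} Let $U$ be any solution, with any kernel $K\in\KK\cup\{K_\beta\}$. For a dyadic interval $I$ apply Lemma \ref{lem:local} to the values of $U$ at the left endpoint and the midpoint, and denote the resulting quantities by $e_I$ and $M_I$. Then $\rho=R_{I^-}$ and
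\begin{equation}\label{eq:R}
R_I=S(|I|/2)R_{I^-}+R_{I^+}+e_I .
\end{equation}
Let $\zeta_I$ dominate the random factors implicit in the lemma, and put
$$\Lambda:=1+\sup_I|I|^{\alpha-a}\zeta_I .$$
Then $\Lambda\prec1$, because $\sum_I|I|^{q(\alpha-a)}<\infty$ for large $q$. The variable $\Lambda$ depends on $U$, but its moment bounds do not. Almost surely, for all dyadic $I$,
$$\|\psi_I(U(s_I))\|\le\Lambda M_I^\nu|I|^a,\qquad\|e_I\|\le\Lambda M_I^\nu\big(|I|^a\|R_{I^-}\|+|I|^\gamma\big).$$
Also, $\sum_{I\in\DD_l}\|R_I\|\to0$ almost surely along a subsequence. We now argue pathwise.

Choose a constant $M$ with $m_1(S(t)x)\le M-1$ for all $t\le1$. Let $h=2^{-l}$, to be chosen, and let $t^*$ be the largest time in $[0,1]$ such that $m_h(U)\le M$ on $[0,t^*]$. Put $\Lambda_1:=C\Lambda M^\nu$ and suppose that $\Lambda_1h^a\le1$. By \eqref{eq:R} and \eqref{eq:rec}, for dyadic $I\subseteq[0,t^*]$ with $|I|\le h$,
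\begin{equation}\label{eq:apriori}
\|R_I\|\le C\Lambda_1|I|^\gamma,\qquad\|\hat U_{s_It_I}\|\le C\Lambda_1|I|^a,
\end{equation}
where $\hat U_{st}:=U(t)-S(t-s)U(s)$. We have $\hat U_{st}=S(t-r)\hat U_{sr}+\hat U_{rt}$. Decomposing $[s,t]$ into dyadic intervals, at most two of each length, we obtain
\begin{equation}\label{eq:hat}
\|\hat U_{st}\|\le C\Lambda_1(t-s)^a,\qquad t\le t^*,\quad t-s\le h .
\end{equation}
For $t\le t^*$ and $j=\lfloor t/h\rfloor$ write
$$U(t)=S(t)x+\sum_{i=1}^jS(t-ih)\hat U_{(i-1)h,\,ih}+\hat U_{jh,\,t}.$$
For $r\le h$ we have $\|rAS(r)S(t-ih)\|\le C/(1+j-i)$. Hence
$$m_h(U(t))\le M-1+C\Lambda_1h^a\big(1+\log(1/h)\big).$$
Take the largest $h$ for which $\Lambda_1h^a\le1$ and the last term is at most $\frac12$. Then $t^*=1$ by continuity, and $h^{-1}$ is bounded by a multiple of a power of $\Lambda_1$. Thus $h^{-1}\prec1$. Longer intervals cost only a power of $h^{-1}$, so
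\begin{equation}\label{eq:global}
\sup_t\|U(t)\|\prec1,\qquad\sup_{s<t}\frac{\|\hat U_{st}\|}{(t-s)^a}\prec1,\qquad\sup_{I\text{ dyadic}}\frac{\|R_I\|}{|I|^\gamma}\prec1 .
\end{equation}

\smallskip
\emph{Step 3: stability.} Let $U$ and $\wt U$ be solutions with data $(K,x)$ and $(\wt K,\wt x)$, and put $\Delta:=U-\wt U$. By \eqref{eq:global} we have $\sup_IM_I\prec1$. Use the last two estimates of Lemma \ref{lem:local}, the bound for $\wt R$ in \eqref{eq:global}, and a supremum over $I$ as in Step 2. We find a random variable $\Lambda_2\prec1$, $\Lambda_2\ge1$, such that for all dyadic $I$, with $d_I:=\|\Delta(s_I)\|+\|K-\wt K\|$,
\begin{gather*}
\|\psi_I(U(s_I))-\wt\psi_I(\wt U(s_I))\|\le\Lambda_2|I|^ad_I,\\
\|R_I-\wt R_I\|\le(1+\Lambda_2|I|^a)\|R_{I^-}-\wt R_{I^-}\|+\|R_{I^+}-\wt R_{I^+}\|+\Lambda_2|I|^\gamma d_I .
\end{gather*}
Let $I_0$ be dyadic of length $h$, with $\Lambda_2h^a\le1$, and put $d^*:=\sup_{I_0}\|\Delta\|+\|K-\wt K\|$. By \eqref{eq:rec},
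$$\|\Delta(t_I)-S(|I|)\Delta(s_I)\|\le C\Lambda_2|I|^ad^*,\qquad I\subseteq I_0.$$
As in \eqref{eq:hat} it follows that $\sup_{I_0}\|\Delta\|\le C\|\Delta(s_{I_0})\|+C\Lambda_2h^ad^*$. For $h$ a small multiple of $\Lambda_2^{-1/a}$ this gives $d^*\le Cd_{I_0}$. Iterating over the $h^{-1}$ intervals of length $h$, we get
\begin{equation}\label{eq:stab}
\sup_t\|U(t)-\wt U(t)\|\le e^{\Lambda_3}\big(\|x-\wt x\|+\|K-\wt K\|\big),\qquad\Lambda_3\prec1 .
\end{equation}

\smallskip
\emph{Step 4: proof of (1).} Uniqueness and continuity in $x$ follow from \eqref{eq:stab}. By Step 1, \eqref{eq:Keps} and \eqref{eq:stab}, the family $U^\e$ is Cauchy in probability in $C([0,1];E)$. Its limit $U$ is adapted. By the third estimate of Lemma \ref{lem:local}, the remainders of $U^\e$ converge in probability to those of $U$ for the kernel $K_\beta$. Then \eqref{eq:global} and Fatou's lemma give $\|R_I\|_1\le C|I|^\gamma$. So $U$ is a solution.

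\smallskip
\emph{Step 5: proof of (2).} The definition of a solution does not involve $b$ or $a$, so we may take $a$ as close to $\beta-\delta$ as we like. With $\tau=t-s$ and $t_l=t-2^{-l}\tau$,
$$\hat U_{st}=\sum_{l\ge0}S(t-t_{l+1})\hat U_{t_lt_{l+1}} .$$
By \eqref{eq:sg} and \eqref{eq:global}, $\sup_{s<t}\tau^{\theta-a}\|\hat U_{st}\|_{E_\theta}\prec1$ for $0\le\theta<a$. Since $\hat U_{0t}=U(t)-S(t)x$ and
$$\hat U_{0t}-\hat U_{0s}=\hat U_{st}+(S(\tau)-I)\hat U_{0s},$$
the norm of $U-S(\cdot)x$ in $C^\mu([0,1];E_\theta)$ is $\prec1$ whenever $\mu+\theta<a$. The same holds for $U^\e$, uniformly in $\e$. These moment bounds, convergence in probability in $C([0,1];E)$, and interpolation give (2).

\smallskip
\emph{Step 6: proof of (3).} Write $U^{\e,F}$ for the solution of \eqref{eq:approx} with drift $F$. The estimates above are uniform over the $F_\e$, and the counterterms do not depend on the drift. By \eqref{eq:stab}, $U^{\e,F_\e}-U^{\e',F_\e}$ is small in probability when $\e$ and $\e'$ are small. For fixed $\e'$, dominated convergence and the singular Gronwall lemma give $U^{\e',F_\e}\to U^{\e',F}$ pathwise as $\e\downarrow0$. Finally $U^{\e',F}\to U$. So $U^{\e,F_\e}\to U$ in probability in $C([0,1];E)$, and we conclude as in Step 5.
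\end{proof}

The threshold $\delta<\beta$ comes from the additive equation. If $A$ is diagonal with eigenvalues $-\la_i\le-1$, $G=(-A)^\delta$, and the covariance of $W$ is diagonal with eigenvalues $q_i$, then $\E\|U(1)\|^2\ge c\sum_iq_i\la_i^{2\delta-2\beta}$. For $\delta>\beta$ this can be infinite. The other threshold is sharp in the following sense.

\begin{example}\label{ex:sharp}
Let $1\le p\le2$ and $0\le\delta<\beta<1$. Suppose that $2\beta-\delta<\frac1p$, or that $\delta=0$ and $2\beta=\frac1p$. We construct a space $E$ of type $p$, a Hilbert space $X$, and $A$, $G$, $W$ as in Theorem \ref{thm:main}, for which $U^\e(1)$ is not bounded in probability.

Write $\ell^2=\bigoplus_{i\ge1}\R^{m_i}$, and let $A_0$ act as $-\la_i\le0$ on the $i$-th block. The numbers $m_i$ and $\la_i$ are chosen below. Let $\mathscr S_p$ be the Schatten class over $\ell^2$, which has type $p$ \cite{TJ}. Take $E=\ell^2\times\mathscr S_p$, $X=\ell^2\times\ell^2$, $A=A_0\oplus0$, $F=0$, $x=0$ and
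$$G(y,z)(w_1,w_2):=\big((1-A_0)^\delta w_1,\ \chi(y)\otimes w_2\big),$$
where $\chi\in C_b^\infty(\ell^2;\ell^2)$ is the identity on the unit ball. Let $W=(W_1,W_2)$ have independent components, each with covariance $i^{-2}m_i^{-1}I$ on the $i$-th block.

All counterterms vanish. Indeed, the first component of the forcing is of order one in $\la$, and the second is odd in $W_2$. Write $U^\e=(y^\e,z^\e)$. Since $\delta<\beta$, formula \eqref{eq:parts} shows that $y^\e$ converges uniformly to a continuous centred Gaussian process $y$. The event $\Omega_0=\{\sup_t\|y(t)\|<1\}$ has positive probability. On $\Omega_0$, for small $\e$, we have $z^\e(1)=\int_0^1y^\e\otimes dW_2^{K_\e}$.

For $\la\ge0$ consider the bilinear form on $L^2(t_0,1)$ given by
$$T_{\la,\e}(f,g):=(1+\la)^\delta\int_0^1\!\!\int_0^re^{-\la(r-s)}(K_\e'*f)(s)\,(K'_\e*g)(r)\,ds\,dr .$$
It is an integral of rank one forms, hence of trace class. If $\tau_k$ are the singular values of $T_{\la_i,\e}$, the $(i,i)$ block of $\int_0^1y^\e\otimes dW_2^{K_\e}$ has the law of $i^{-2}m_i^{-1}\sum_k\tau_k\,\xi_k\otimes\xi_k'$. Here $\xi_k$ and $\xi'_k$ are independent standard Gaussian vectors in $\R^{m_i}$. As $m_i\to\infty$, any finite number of the $m_i^{-1/2}\xi_k$ become orthonormal, and likewise for the $\xi_k'$. The terms with $k>k_0$ have expected trace norm at most $\sum_{k>k_0}\tau_k$. So the $\mathscr S_p$-norm of the block tends to $i^{-2}\|T_{\la_i,\e}\|_{\mathscr S_p}$ in probability.

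Fix $0\neq\omega\in C_c^\infty(0,1)$. Define $f_k$ and $g_k$, supported in $\R_+$, by
$$K_\beta*f_k=k^{-\beta-\frac12}\omega(r)\cos kr,\qquad K_\beta*g_k=k^{-\beta-\frac12}\omega(r)\sin kr .$$
The $L^2(\R)$-norm of $f$ equals the $\dot H^{\beta+1/2}$-norm of $K_\beta*f$. Hence $\|\sum c_kf_k\|_{L^2}\le C\|c\|_{\ell^2}$, and likewise for the $g_k$. It follows that
$$\sum_k|T_{\la,\e}(f_k,g_k)|^p\le C\|T_{\la,\e}\|_{\mathscr S_p}^p .$$
Integration by parts gives
$$\lim_{\e\downarrow0}T_{\la,\e}(f_k,g_k)=(1+\la)^\delta k^{-2\beta}\Big(\tfrac12\|\omega\|_{L^2}^2+O\Big(\frac{1+\la}k\Big)\Big).$$
By Fatou's lemma,
$$\liminf_{\e\downarrow0}\|T_{\la,\e}\|^p_{\mathscr S_p}\ge c(1+\la)^{\delta p}\sum_{k\ge C(1+\la)}k^{-2\beta p}.$$
The right-hand side is infinite if $2\beta\le\frac1p$. Otherwise it is unbounded in $\la$, because $2\beta-\delta<\frac1p$. So we can choose $\la_i$ and $\e_i\downarrow0$ with $\|T_{\la_i,\e_i}\|_{\mathscr S_p}\ge i^3$. We then choose $m_i$ so large that for $\e=\e_i$ the $(i,i)$ block has norm at least $i/2$ with probability at least $1-1/i$. This gives
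$$\liminf_{i\to\infty}\mathbb P\big(\|U^{\e_i}(1)\|\ge i/2\big)\ge\mathbb P(\Omega_0)>0 .$$
\end{example}

\begin{remark}
Take $p=1$, $\delta=0$ and $\beta\le\frac12$ in the example. Then we may choose $A_0=0$, and $\mathscr S_1$ is the projective tensor product of $\ell^2$ with itself. So there is an fBm in a Hilbert space whose mollifications have unbounded iterated integrals in the projective tensor product. If $\beta>\frac14$, Theorem \ref{thm:main} nevertheless solves every equation with $C_b^\infty$ coefficients driven by it in a Hilbert space.

We do not know what happens when $2\beta-\delta=\frac1p$ and $\delta>0$. Also, the example shows sharpness within the class of all spaces of type $p$, and not for each individual space.
\end{remark}

\section{Comparison with the unrenormalised equation}\label{sec:comp}

If $2\beta-\delta>1$, then $\EE$ is empty and \eqref{eq:approx} has no counterterm. Now let $\delta=0$ and $\frac1{2p}<\beta\le\frac12$. Then $\EE=\{2\}$, and with $\xi:=W(1)$, Definition \ref{def:counter} gives
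$$N^{K_\e}(z)=-\E\big(G'(z)[C_\e G(z)\xi]\,\xi\big),\qquad C_\e:=\int_0^1S(h)c_\e(h)\,dh,$$
where
$$c_\e(h):=\int_h^1\int_0^{r-h}K_\e'(h+s)K_\e'(s)\,ds\,dr,\qquad\int_0^1c_\e(h)\,dh=\frac12\int_0^1K_\e(r)^2\,dr .$$

\begin{corollary}\label{cor:unren}
Let $\delta=0$ and $\frac1{2p}<\beta\le\frac12$. Suppose that $\beta=\frac12$, or that $G\in C_b^\infty(E;\calL(X,E_\theta))$ for some $\theta>1-2\beta$. Then the solutions of \eqref{eq:approx} with $N^{K_\e}$ omitted converge in the sense of Theorem \ref{thm:main}(2), to a limit which does not depend on $\varrho$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:main}(3) with $F_\e=F-N^{K_\e}$. It suffices to show that $N^{K_\e}$ is bounded in $C_b^\infty(E;E)$ and has a pointwise limit in this space which does not depend on $\varrho$.

If $\beta=\frac12$, then $c_\e$ is non-negative, is supported in $[0,\e]$, and has mass tending to $\frac12$. So $C_\e\to\frac12I$ strongly.

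If $\beta<\frac12$ we may assume that $\theta\le1$. Integrate by parts in $s$ and use \eqref{eq:Keps}. This shows that $|c_\e(h)|\le Ch^{2\beta-2}$ and that $c_\e$ has a pointwise limit depending only on $K_\beta$. Since $\|S(h)-I\|_{\calL(E_\theta,E)}\le Ch^\theta$, the operators
$$C_\e=\Big(\int_0^1c_\e(h)\,dh\Big)I+\int_0^1(S(h)-I)c_\e(h)\,dh$$
converge in $\calL(E_\theta,E)$.
\end{proof}

For $\beta=\frac12$ the limit of $-N^{K_\e}$ is the usual It\^o--Stratonovich correction. So Stratonovich equations with $C_b^\infty$ coefficients can be solved in every space of type $p>1$, with no UMD or martingale type assumption. The hypothesis on $G$ is automatic when $A$ is bounded. In general it cannot be dropped.

\begin{example}
Let $\frac14<\beta<\frac12$ and $0\le\theta<1-2\beta$. Take $X=\R$, $E=\ell^2\times\R$, $A=\operatorname{diag}(-2^i)\oplus0$, $F=0$, $x=0$ and
$$G(y,z)=(g,\sin\langle y,f\rangle),\qquad f_i=1/i,\quad g_i=2^{-i\theta}/i .$$
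Then $G\in C_b^\infty(E;E_\theta)$ and $N^{K_\e}(y,z)=(0,-k_\e\cos\langle y,f\rangle)$, where $k_\e=\sum_if_ig_i\,C_\e(2^i)$. Here $C_\e(\la)$ is the value of $C_\e$ for the scalar generator $-\la$. If $\dot v=-\la v+\dot W^{K_\e,0}$ and $v(0)=0$, then
$$C_\e(\la)=\E\int_0^1v\,dW^{K_\e,0}=\tfrac12\E v(1)^2+\la\int_0^1\E v(r)^2\,dr\ge0 .$$
As $\e\downarrow0$, $\E v(r)^2$ tends to $\la^{-2\beta}\sigma(\la r)$ by scaling, where $\sigma$ is positive and non-decreasing. Hence $\liminf_\e C_\e(\la)\ge c\la^{1-2\beta}$ for $\la\ge2$, and $k_\e\to\infty$ by Fatou's lemma. The unrenormalised approximations differ from $U^\e$ by $k_\e\int_0^t\cos\langle y^\e,f\rangle\,dr$ in the last coordinate, and therefore diverge.
\end{example}

\section{Two examples}\label{sec:ex}

\subsection{Spatially white noise}
Let $\OO\subseteq\R^d$ be a bounded $C^2$-domain, $d\le3$. Fix $\xi_1,\dots,\xi_m\in\OO$ and $g\in C_b^\infty(\R^m)$. We consider the heat equation whose noise intensity is determined by pointwise observations of the solution,
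\begin{equation}\label{eq:heat}
\frac{\partial u}{\partial t}(t,\xi)=\Delta u(t,\xi)+g\big(u(t,\xi_1),\dots,u(t,\xi_m)\big)\frac{\partial W^\beta(t,\xi)}{\partial t\,\partial\xi},
\end{equation}
with Dirichlet boundary conditions and $u(0,\cdot)=0$. The noise is white in space and fractional in time.

Let $2\le r<\infty$, and let $L^r_\theta$ be the scale of spaces associated with the Dirichlet Laplacian on $L^r(\OO)$. For $\delta_0>\frac d4$ the operator $(-\Delta)^{-\delta_0}$ maps $L^2(\OO)$ into $L^\infty(\OO)$. Hence the inclusion of $L^2(\OO)$ into $X:=L^r_{-\delta_0}$ is $\gamma$-radonifying (see \cite[Lemma 2.1]{NVW}), and the noise is an $X$-valued fBm. For $\theta>\frac d{2r}$ the space $E:=L^r_\theta$ has type $2$ and embeds into $C(\overline\OO)$. We have $X=E_{-\delta}$ with $\delta=\delta_0+\theta$. The coefficient
$$G(u)w:=g(u(\xi_1),\dots,u(\xi_m))\,w$$
belongs to $C_b^\infty(E;\calL(X,E_{-\delta}))$. By taking $r$ large we can bring $\delta$ as close to $\frac d4$ as we like. The set $\EE$, and with it the approximating equations, is the same for all $\delta>\frac d4$ sufficiently close to $\frac d4$. Theorem \ref{thm:main} and the Sobolev embedding give the following result.

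\begin{theorem}
Let $\max\{\frac d4,\frac{d+2}8\}<\beta<1$. Then \eqref{eq:heat} has a unique solution in the sense of Definition \ref{def:sol}. It is the limit of the renormalised approximations \eqref{eq:approx} in
$$L^q(\Omega;C^\mu([0,1];C^\gamma(\overline\OO)))$$
for all $1\le q<\infty$ and all $\mu,\gamma\ge0$ with $2\mu+\gamma<2\beta-\frac d2$.
\end{theorem}

These regularity exponents are the ones found in \cite{BNS} for constant $g$. In dimensions $2$ and $3$ the range of $\beta$ is also the same, namely $\beta>\frac d4$, whereas Young integration requires $\beta>\frac12+\frac d8$.

\subsection{Boundary noise}
Let $w^\beta$ be a real-valued fBm and $g\in C_b^\infty(\R)$. On $(0,1)$ consider
$$\partial_tu=\partial_\xi^2u,\qquad-\partial_\xi u(t,0)=g(u(t,0))\,\dot w^\beta(t),\qquad\partial_\xi u(t,1)=0 .$$
Let $A$ be the Neumann Laplacian, $X=\R$, and $E=H^\delta(0,1)$ with $\delta$ slightly larger than $\frac12$. Then $E_{-\delta}$ is the dual of $E$ and contains the Dirac measure at $0$. Let $G(u)$ be $g(u(0))$ times this measure. Theorem \ref{thm:main} applies with $p=2$ and gives a unique global solution for every $\frac12<\beta<1$. No counterterm is needed for $\beta>\frac34$, and the number of counterterms grows as $\beta\downarrow\frac12$.

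\end{document}
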